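\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

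\title[Degree spectra of the successor relation]{A classification of the degree spectra of the successor relation on computable linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree spectrum of the successor relation on a computable linear order is the set of Turing degrees that this relation takes in the computable copies of the order. It consists of c.e.\ degrees, and Downey, Lempp and Wu proved that it is closed upward in the c.e.\ degrees whenever the relation is infinite. Only particular upward closed sets, such as cones, were known to occur. In this paper we determine all the spectra: they are $\{\mathbf 0\}$ and the nonempty upward closed sets of c.e.\ degrees with $\Sigma^1_1$ index set. For example, a spectrum can be a union of two incomparable cones, and its index set can be $\Sigma^1_1$-complete. The same construction determines the possible sets of c.e.\ degrees that compute a copy of a countable structure.
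\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Isomorphic computable structures need not have the same algorithmic properties. A relation may be decidable in one presentation and undecidable in another. Computable structure theory measures this variation by the degree spectrum of the relation, the set of Turing degrees of its images in computable copies of the structure \cite{Har,AK}. Given a natural relation on a familiar class of structures, the basic problem is to say which sets of degrees arise as its spectra.

For linear orders, the central example is the successor relation, also called the adjacency or successivity relation. A computable linear order is computably categorical exactly when this relation is finite \cite{GD,Rem}, and its existential diagram is decidable exactly when this relation is computable \cite{Mos}. The relation is co-c.e.\ in every computable copy, so its spectrum consists of c.e.\ degrees. Questions about the possible spectra go back to Downey and Moses \cite{DM}; see also \cite[Section~7]{Dow}.

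Several spectra are known. An order with finitely many successor pairs has spectrum $\{\mathbf 0\}$, and the order $\omega$ gives all c.e.\ degrees. Downey and Moses \cite{DM} built an order with spectrum $\{\mathbf 0'\}$. Chubb, Frolov and Harizanov \cite{CFH} showed that every upper cone of c.e.\ degrees occurs. Other particular sets, such as the nonzero c.e.\ degrees, are known to occur as well. After partial results in \cite{CFH,Fro}, the following general restriction was established.

\begin{theorem}[Downey, Lempp and Wu \cite{DLW}]\label{thm:DLW}
If a computable linear order has infinitely many successor pairs, then the degree spectrum of its successor relation is closed upward in the c.e.\ degrees.
\end{theorem}

This leaves the problem of which upward closed sets are spectra. There is a parallel problem for whole structures: which sets of c.e.\ degrees consist of the c.e.\ degrees computing a copy of some structure? Slaman \cite{Sla} and Wehner \cite{Weh} constructed structures with copies in exactly the nonzero degrees. Kalimullin \cite{Kal} obtained the degrees not below any given c.e.\ degree. To our knowledge, no general description was available for either problem.

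We solve both. A count of quantifiers shows that the sets in question have $\Sigma^1_1$ index sets, and we prove that there is no further restriction. The main contribution is Theorem~\ref{thm:main}, which realizes any nonempty upward closed set of c.e.\ degrees with $\Sigma^1_1$ index set in both senses at once. The two classifications are Corollaries~\ref{cor:succ} and~\ref{cor:structures}.

The proof has two layers. The first uses finite blocks that grow under the control of a c.e.\ set $V$. It defeats a given $W$-computable copy whenever $V\not\leq_T W$. It draws on the diagonalization against limitwise monotonic functions of Khoussainov, Nies and Shore \cite{KNS}, on its combination with permitting by Kalimullin, Khoussainov and Melnikov \cite{KKM}, and on the coding of such functions into shuffle sums \cite{Kach}. The separators, and the method of guessing their position, come from Jockusch and Soare \cite{JS}; see also \cite{Mil}. The second layer makes the diagonalization depend on a $\Pi^1_1$ condition. It iterates Wehner's idea of omitting the first member of the opponent's family, along a linear order that may be ill-founded. Ill-founded orders were combined with Wehner families by Greenberg, Montalb\'an and Slaman \cite{GMS}, who used jump inversion. Jump inversion does not suffice here, since $V$ may be low and $W$ high. The new point is an iteration that preserves the diagonalization at the bottom, while each intermediate order is still described by a finite code.

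\section{Definitions}\label{sec:def}

We follow \cite{Soa} for computability and \cite{AK} for computable structures. For a c.e.\ set $V$, we write $V[s]$ for the part enumerated by stage $s$. The pairing function satisfies $\langle n,k\rangle\geq n$.

\begin{definition}
For a linear order $\cL$, let $\Succ_\cL$ be the set of pairs $u<v$ with no point between them. If $\cL$ is computable, its \emph{successor spectrum} is the set of degrees of $\Succ_\cA$ for computable $\cA\cong\cL$.
\end{definition}

\begin{definition}
A \emph{$\Sigma^1_1$ final segment} is a nonempty set $\cS$ of c.e.\ degrees which is closed upward in the c.e.\ degrees and whose index set $\{e:\deg(W_e)\in\cS\}$ is $\Sigma^1_1$.
\end{definition}

A \emph{block} of a linear order is a maximal set of points at finite distance from each other. The order type of $\mathbb Q$ is $\eta$. Fix a computable partition of $\mathbb Q$ into dense sets $Q_0,Q_1,\ldots$. The \emph{shuffle} of a sequence $(\cA_k)_{k\in\omega}$ of linear orders is obtained by replacing each point of $Q_k$ with $\cA_k$. Up to isomorphism it depends only on the set $X$ of order types in the sequence, and we denote it by $\Sh(X)$. For $2\leq m\leq\infty$, put
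\[
\cT_m=\Sh(\{k:1\leq k<m\}\cup\{\omega\}),\qquad \cN=\Sh(\{k:1\leq k<\infty\}).
\]

\begin{definition}
A \emph{candidate} consists of a c.e.\ set $W$ and a $W$-computable structure $\cM=(M,<,R)$, where $M\subseteq\omega$, the relation $<$ is a linear order, and $R\subseteq{<}$. It is \emph{genuine} if $R$ is the successor relation of $<$. A \emph{chain} of length $k$ is a sequence $y_1,\ldots,y_k$ with $R(y_j,y_{j+1})$ for $1\leq j<k$.
\end{definition}

There is an effective list of candidates $(W^i,\cM^i)_{i\in\omega}$, with $\cM^i$ uniformly $W^i$-computable, that contains every infinite candidate up to isomorphism of its structure. For $i=\langle e,k\rangle$, let $W^i=W_e$ and run $\Phi_k^{W_e}$ as the diagram of a structure on $\omega$. If its restriction to $\{0,\ldots,n\}$ first converges at step $t$ and has the required form, add $n$ to $\cM^i$ under the name $\langle n,t\rangle$.

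An \emph{interval} of a candidate is an open interval, coded by its two endpoints. A code that does not name two points in increasing order denotes the empty interval.

A \emph{label} is either a number $i$ or a formal pair $[a,n]$ of numbers. Fix a computable injection $\lambda\mapsto\#\lambda\geq2$ on labels, and let $\mathsf m_\lambda=\eta+\#\lambda+\eta$.

\begin{definition}
A \emph{$\lambda$-marker} in a candidate is a chain $y_1,\ldots,y_k$ of length $k=\#\lambda$ for which there are \emph{witnesses} $u<y_1$ and $v>y_k$ such that neither $[u,y_1]$ nor $[y_k,v]$ contains a pair from $R$. In a linear order, markers are defined with $R=\Succ$.
\end{definition}

Being a marker with given witnesses is $\Pi^0_1(W)$, hence $\Pi^0_2$. Thus $\emptyset'''$ decides whether a tuple is a marker, and whether an interval contains a $\lambda$-marker. In a genuine candidate, a tuple inside an interval $I$ is a marker exactly when it is a marker of the linear order $I$, because the witnesses can be moved into $I$.

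\begin{definition}
A \emph{nested sum} is given by a tree of finite sequences, possibly of infinite height. The children of each nonterminal node are ordered as $\omega$ or as $\mathbb Q$. Each terminal node carries a copy of some $\mathsf m_\lambda$, $\cT_m$ or $\cN$. The points of the nested sum are the points of these terminal orders, ordered lexicographically.
\end{definition}

\begin{remark}\label{rem:nested}
We shall define families of orders by equations that express each order as an $\omega$-sum or a shuffle of further orders. Unfolding the equations gives a nested sum, whether or not the unfolding terminates. Terminal orders have no endpoints, so every successor pair lies inside one of them. This has two consequences.
\begin{enumerate}[(a)]
\item Suppose that the equations are computable and that the terminal orders are uniformly computable, with successor relations uniformly computable in $V$. Then the nested sum is computable and its successor relation is computable in $V$.
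\item The $\lambda$-markers are exactly the middle blocks of the terminal copies of $\mathsf m_\lambda$. Indeed, in $\cT_m$ and $\cN$ every closed interval with more than one point contains a successor pair.
\end{enumerate}
\end{remark}

\section{Results}\label{sec:results}

We begin with two simple observations.

\begin{proposition}\label{prop:necessary}
Every successor spectrum is $\{\mathbf 0\}$ or a $\Sigma^1_1$ final segment.
\end{proposition}

\begin{proof}
If $\Succ_\cL$ is finite, the spectrum is $\{\mathbf 0\}$. Otherwise it is closed upward by Theorem~\ref{thm:DLW}. It contains $\deg(W_e)$ if and only if there are a computable order $\cA$ and an isomorphism $\cA\cong\cL$ such that $\Succ_\cA\equiv_T W_e$. This condition is $\Sigma^1_1$.
\end{proof}

\begin{proposition}\label{prop:alarm}
Given a c.e.\ set $W$ and a $\Sigma^0_1(W)$ statement $A$, one can effectively find a computable set $B$ that is finite if and only if $A$ holds. If $A$ holds, then $W$ uniformly computes an upper bound for $B$.
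\end{proposition}

\begin{proof}
Write $A$ as $\Phi^W(0){\downarrow}$. Put $s$ into $B$ unless $\Phi_s^{W[s]}(0)$ converges with a use $u$ such that $W[s+1]\res u=W[s]\res u$. If $B$ is finite, some computation persists forever, so $A$ holds. If $A$ holds, then $W$ finds a stage with a convergent computation for which $W[s]\res u=W\res u$. This stage bounds $B$.
\end{proof}

\subsection{Shuffles of blocks}

In this subsection, $G$ denotes a total computable function from $\omega$ to $\{2,3,\ldots\}\cup\{\infty\}$. A \emph{modulus} for $G$ is a function $t\colon\omega\to\omega$ such that $G(s)>k$ whenever $s>t(k)$. We write $\infty$ also for the constant function.

\begin{lemma}\label{lem:columns}
From indices for a c.e.\ set $V$, a function $G$ and a $\Sigma^0_3$ statement $\theta$, one can effectively find a computable linear order $\cC=\cC(V,G,\theta)$ and a Turing reduction of $\Succ_\cC$ to $V$ with the following properties, where $m=\liminf_sG(s)$.
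\begin{enumerate}[\rm(a)]
\item $\cC$ is isomorphic to $\cT_m$ or to $\cN$. If $\theta$ is true or $m<\infty$, then $\cC\cong\cT_m$.
\item For fixed $V$ and $G$, all false statements $\theta$ give isomorphic orders.
\item Suppose that $\theta$ is false. If $G=\infty$, or if $G$ has a modulus $t$ with $V\not\leq_Tt$, then $\cC\cong\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose uniformly computable sets $D_y$, with $D_0=\emptyset$, such that $\theta$ holds if and only if some $D_y$ is infinite. At each stage the finite order built so far is partitioned into convex sets called \emph{columns}. A column has a \emph{base} $n\geq1$, which is its length at creation, and a \emph{tag} $y$. We start with the empty order.

\begin{tcolorbox}[breakable,title={\textbf{Column module: stage $s\geq1$.}},boxrule=0pt,colback=gray!10,colframe=gray!10,coltitle=black]
\begin{enumerate}
\item \emph{Cut.} If $V[s]\neq V[s-1]$, let $z$ be the least new element. A column of base $n$ loses all points after its first $\max(n,z+1)$. Each lost point stays in place and becomes a new column of base $1$ and tag $0$.
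\item \emph{Grow.} If a column has length $k$ and tag $y$, and if $G(s)\leq k$ or $s\in D_y$, then add to it one fresh point, immediately after its last point.
\item \emph{Fill.} Between any two neighbouring columns, and at both ends, insert a column of fresh points for each base $n\leq2s$ and each tag $y\leq s$.
\end{enumerate}
\end{tcolorbox}

\emph{Verification.} The first point of a column is never lost. Hence each point changes its column at most once and is then a \emph{permanent} point of a column. The permanent points of a column form a convex set, finite or of type $\omega$. By the third step these sets are densely ordered without endpoints. So they are the blocks of $\cC$.

To decide whether $u<v$ is a successor pair, wait for the end of a stage $s$ at which both points are present. Columns gain only fresh points, so the answer is negative unless $u$ and $v$ occupy positions $k$ and $k+1$ of one column. In that case, if $n$ is its base, the answer is positive exactly when $k<n$ or $V[s]\res k=V\res k$. Thus $\Succ_\cC\leq_TV$ uniformly.

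Suppose that a column has exactly $k<\infty$ permanent points. Once these are present and $V\res k$ has settled, a point in position $k+1$ would be permanent. So the column eventually has length $k$ and stops growing. It follows that $k<m$ and that $D_y$ is finite for its tag $y$. Conversely, if $k<m$, a column of base $k$ and tag $0$ inserted late enough never grows. Hence the sizes of the finite blocks are the $k$ with $1\leq k<m$, and each of them occurs densely. Moreover, columns with tag $y$ are infinite when $D_y$ is infinite, and columns with base $m$ are infinite when $m<\infty$.

Now let $A$ be an infinite column, with tag $y$. At the end of any stage $s$ at which it exists, its base and length are at most $2s$. For large $s$, consider a column inserted at stage $s$ with base $2s$ and tag $y$. It is always at least as long as $A$, since cutting is monotone in length and base, and it grows whenever $A$ does. So it is infinite too. Therefore infinite blocks occur densely if they occur at all. This proves (a).

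If $D_y$ is finite, the same comparison works with tag $0$ in place of $y$. Thus, for false $\theta$, there is an infinite block if and only if for some $s$ the columns inserted at stage $s$ with base $2s$ and tag $0$ are infinite. Their lengths depend only on $V$ and $G$. This proves (b).

Finally, suppose that $\theta$ is false and some column is infinite. For all large $k$, its permanent point in position $k+1$ was added at a stage $s$ with $G(s)\leq k$, and no number below $k$ entered $V$ afterwards. So $G\neq\infty$, and for any modulus $t$ we have $V\res k=V[t(k)]\res k$ for all large $k$. Hence $V\leq_Tt$. This proves (c).
\end{proof}

Next we choose $G$ so that it follows the size of a block in a candidate.

\begin{lemma}\label{lem:watch}
From a candidate $(W,\cM)$ on our list, an interval $I$ and labels $\lambda,\lambda'$, one can effectively find a total function $G$ as follows. Let $m=\liminf_sG(s)$, and suppose that $I$ contains a $\lambda$-marker with a $\lambda'$-marker to its right.
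\begin{enumerate}[\rm(a)]
\item If $m=\infty$, then $G$ has a $W$-computable modulus.
\item Suppose that $\cM$ is genuine and that these two markers are unique in $I$. Let $J$ be the interval between them. If $m=\infty$, then $J\not\cong\eta+\cN+\eta$. If $m<\infty$, then $J\not\cong\eta+\cT_m+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{guess} is a tuple intended to consist of two such markers and their witnesses. Number the guesses effectively. Being right is a $\Pi^0_2$ property, so there are uniformly computable sets $E_g$ such that $E_g$ is infinite exactly when guess $g$ is right. Let $J_g$ be the interval between the two supposed markers of $g$.

For $2\leq r\leq k$, let $A(g,r,k)$ be the statement
\begin{quote}
$J_g$ contains a chain of length $r$, and the one with least code is part of a chain of length $k+1$ in $J_g$.
\end{quote}
It is $\Sigma^0_1(W)$. Let $B(g,r,k)$ be the set given for it by Proposition~\ref{prop:alarm}. Put
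\[
r(g,s)=2+\sum_{h<g}|E_h\cap[0,s]|.
\]
We say that $g$ \emph{signals} $k$ at stage $s$ if $g,k\leq s$, $s\in E_g$, $r(g,s)\leq k$, and $B(g,r(g,s),k)$ meets $(s^-,s]$. Here $s^-$ is the previous element of $E_g$, or $-1$ if there is none. Let $G(s)$ be the least number signalled at stage $s$, and $\infty$ if no number is signalled.

Let $g^*$ be the least right guess, and let $s_0$ bound the sets $E_h$ with $h<g^*$. For $s\geq s_0$, the number $r(g^*,s)$ has a constant value $r^*$. Let $m^*$ be the least $k\geq r^*$ for which $A(g^*,r^*,k)$ fails, or $\infty$ if there is none. If $m^*$ is finite, then $g^*$ signals $m^*$ infinitely often.

Fix $k<m^*$. No guess $h<g^*$ signals after stage $s_0$. No guess $h>g^*$ signals a number $\leq k$ once $E_{g^*}$ has acquired $k$ elements. Using $W$, we can compute a bound for the sets $B(g^*,r^*,k')$ with $r^*\leq k'\leq k$. After an element of $E_{g^*}$ exceeding both this bound and $s_0$, the guess $g^*$ signals no number $\leq k$ either. So $W$ computes from $k$ a stage after which $G(s)>k$. This shows that $m=m^*$ and proves (a).

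In the situation of (b), we have $J=J_{g^*}$. If $J$ has no chain of length $r^*$, then $m=r^*$ and $J$ has no infinite block, so $J\not\cong\eta+\cT_m+\eta$. Otherwise $m\geq2$ is the size of the block containing the least such chain. But $\eta+\cN+\eta$ has no infinite block, and for finite $m\geq2$ the order $\eta+\cT_m+\eta$ has no block of size $m$.
\end{proof}

\subsection{Realizing a prescribed spectrum}

\begin{theorem}\label{thm:main}
Let $\cS$ be a $\Sigma^1_1$ final segment. There is a computable linear order $\cL$ such that the following are equivalent for every c.e.\ degree $\mathbf d$:
\begin{enumerate}[\rm(i)]
\item $\mathbf d\in\cS$;
\item $\cL$ has a computable copy whose successor relation has degree $\mathbf d$;
\item the structure $(\cL,\Succ_\cL)$ has a $\mathbf d$-computable copy.
\end{enumerate}
\end{theorem}

For each c.e.\ set $V$ we build a computable order $\cL^V$ whose successor relation is computable in $V$. We have two requirements:
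\begin{itemize}
\item the orders $\cL^V$ with $\deg(V)\in\cS$ are all isomorphic to one order $\cL$;
\item if $\deg(W^i)\notin\cS$, then $\cM^i\not\cong(\cL,\Succ_\cL)$.
\end{itemize}

The $i$-th summand of $\cL^V$ is directed against $\cM^i$. It is a shuffle of rows, and the entries of a row are orders of the same form but of lower level. We select one row of the opponent. Every row of ours will differ from it, if necessary by diagonalizing in one entry. The diagonalizations in different entries could encode infinitely much information. To prevent this, we also put in every nontrivial row whose set of nontrivial entries differs from that of the selected row. The resulting shuffle then has a finite description. The levels are well-ordered exactly when $\deg(W^i)\notin\cS$. At ill-founded levels, the finite descriptions let us prove that the diagonalization leaves no trace.

\subsubsection{Preparation}

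By the normal form for $\Sigma^1_1$ sets and the Kleene--Brouwer ordering, there are uniformly computable linear orders $H_i$ such that
\[
H_i\text{ is well-ordered}\iff\deg(W^i)\notin\cS.
\]
We may assume that $H_i$ has a least element $0$ and a greatest element $\top\neq0$. Fix $i$, and write $W,\cM,H$ for $W^i,\cM^i,H_i$. Everything below is uniform in $i$.

\smallskip
\emph{Levels and switches.} The elements of $H$ are called \emph{levels}, and levels are compared in the order of $H$. A level is \emph{standard} if the levels below it are well-ordered. Below every nonstandard level there is another nonstandard level. For standard levels, define
\[
Z_0=\emptyset',\qquad Z_a=\{\langle b,n\rangle:b<a,\ n\in Z_b''\}\quad(a>0).
\]
For $b<a$, both $Z_b$ and $Z_b''$ are uniformly computable in $Z_a$. In particular, $\emptyset'''\leq_TZ_a$ when $a>0$.

An \emph{$a$-switch} is an index of a $\Sigma^0_2$ sentence with an oracle. If $a$ is standard, the switch is true or false according to its value at $Z_a$. Thus a $0$-switch is a $\Sigma^0_3$ statement. If $a$ is nonstandard, we assign no truth value. All our operations on switches are syntactic and total, so they can be carried out at every level.

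\smallskip
\emph{Certificates.} Fix a decidable oracle predicate $Q$ such that $n\in X''$ if and only if $\exists w\forall z\,Q^X(n,w,z)$. Let $a>0$ be a level, and let $e$ be an oracle program with a fixed input. An \emph{$a$-certificate} for $e$ is a number $\rho$ coding a halting run of $e$ on some sequence of oracle answers, subject to one condition. Each positive answer must be given to a query $\langle b,n\rangle$ with $b<a$, and must be accompanied by a number $w$. The $a$-certificates for $e$ form a computable set.

The \emph{level} $|\rho|$ is the greatest $b<a$ for which a query $\langle b,n\rangle$ occurs in $\rho$, or $0$ if there is none. A certificate of standard level is \emph{correct} if two things hold for each such query. The answer is positive exactly when $n\in Z_b''$, and in that case the accompanying $w$ is least with $\forall z\,Q^{Z_b}(n,w,z)$. We use three facts.
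\begin{enumerate}[(C1)]
\item Correctness of $\rho$ is uniformly $\Pi^0_2(Z_{|\rho|})$. So ``$\rho$ is not correct'' is a $|\rho|$-switch.
\item At most one $a$-certificate for $e$ of standard level is correct, even when $a$ is nonstandard. This holds because the program is deterministic and the witnesses are least.
\item If $a$ is standard, then $e$ has a correct $a$-certificate if and only if it halts with oracle $Z_a$.
\end{enumerate}
We regard a program with oracle $\emptyset'''=Z_0''$ as one that asks only queries $\langle0,n\rangle$. Its $\top$-certificates have level $0$, and it halts if and only if one of them is correct.

\smallskip
\emph{Rows and codes.} For a level $a$, put
\[
\Row_a(\cA_0,\cA_1,\ldots)=\mathsf m_{[a,0]}+\cA_0+\mathsf m_{[a,1]}+\cA_1+\cdots.
\]
The orders $\cA_n$ are the \emph{entries} of the row. For $a>0$, a \emph{slot below $a$} is a pair $x=(b,n)$ with $b<a$ and $n\in\omega$. Its level is $|x|=b$, and it is \emph{standard} if $b$ is. We list the slots below $a$ in increasing order of their numerical codes. The entries of rows of level $a>0$ are indexed by this list.

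Each level has a \emph{trivial code} $\tau$ and some \emph{proper codes}, which are hereditarily finite objects. A proper code of level $0$ is a finite subset of $\omega$ containing $0$. A proper code of level $a>0$, also called a \emph{pattern below $a$}, is a finite function $p$ on slots below $a$ such that each value $p(x)$ is a proper code of level $|x|$. The empty pattern is allowed. We write $p(x)=\tau$ for $x\notin\dom p$. For a pattern $q$ below $a$, let
\[
\cF(q)=\{p\neq\emptyset:\ \dom p\neq\dom q,\ \text{ or }\ p(x)=q(x)\text{ for some }x\in\dom p\},
\]
where $p$ ranges over the patterns below $a$. Let $\cF(\tau)$ be the set of all patterns below $a$. These sets are infinite and uniformly computable.

Let $G_0=\infty$. For $j=1+\langle I,\rho\rangle$, let $G_j$ be the function given by Lemma~\ref{lem:watch} for $\cM$, the interval $I$ and the labels $[0,j]$ and $[0,j+1]$. Put $m_j=\liminf_sG_j(s)$.

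We associate an order $\cK_a(\kappa)$ with each code $\kappa$ of level $a$.
\begin{itemize}
\item $\cK_0(\tau)=\Row_0(\cT_{m_0},\cT_{m_1},\ldots)$. For a proper code $q$, the order $\cK_0(q)$ is obtained from it by replacing the entries $j\in q$ with $\cN$.
\item Let $a>0$. For a pattern $p$, let $\Row_a[p]$ be the row of level $a$ whose entry at $x$ is $\cK_{|x|}(p(x))$. Then $\cK_a(\kappa)$ is the shuffle of the rows $\Row_a[p]$ with $p\in\cF(\kappa)$.
\end{itemize}
These equations define nested sums at all levels, standard or not.

\smallskip
\emph{Reading the candidate.} Let $a>0$, let $I$ be an interval of $\cM$, and let $u$ be an $[a,0]$-marker in $I$. Suppose that $x$ is the $n$-th slot below $a$, counting from $0$. We let $I(u,x)$ be the interval between the first $[a,n]$-marker and the first $[a,n+1]$-marker that lie in $I$ at or after $u$. To find it, search for two such markers with no earlier ones. This operation is partial computable in $\emptyset'''$.

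For standard $a$, define a statement $\Triv_a(I)$ by recursion.
\begin{itemize}
\item $\Triv_0(I)$ says that $I$ contains a $[0,0]$-marker and a later $[0,1]$-marker, and that some point starts chains of every length lying between them.
\item For $a>0$, $\Triv_a(I)$ says that $I$ contains an $[a,0]$-marker $u$ such that, for every slot $x$ below $a$, the interval $I(u,x)$ is defined and $\Triv_{|x|}(I(u,x))$ holds.
\end{itemize}
The statement $\Triv_a(I)$ is uniformly $\Sigma^0_3(Z_a)$. For $a=0$, it is $\Sigma^0_3(W)$ and $W\leq_TZ_0$. For $a>0$, the condition on $u$ and $x$ is $\Sigma^0_1(Z_a)$, because $\Sigma^0_3(Z_b)=\Sigma^0_1(Z_b'')$. More precisely, the recursion theorem gives one oracle program that, for standard $a$, halts on input $(a,I)$ with oracle $Z_a''$ exactly when $\Triv_a(I)$ holds. We use its index at all levels.

An \emph{address} is a finite sequence $\sigma=(x_1,\ldots,x_k)$, where $x_1$ is a slot below $\top$ and each $x_{l+1}$ is a slot below $|x_l|$. Its level is $|\sigma|=|x_k|$. The empty address has level $\top$. We assign intervals of $\cM$ to addresses.
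\begin{itemize}
\item $I_\emptyset$ is the interval between an $i$-marker and a later $(i+1)$-marker, the pair being chosen with least code.
\item $I_{\sigma x}=I_\sigma(u_\sigma,x)$, where $u_\sigma$ is the $[|\sigma|,0]$-marker in $I_\sigma$ with least code.
\end{itemize}
The map $\sigma\mapsto I_\sigma$ is partial computable in $\emptyset'''$. For $\sigma$ of standard level $a>0$, let $F_\sigma$ be the set of slots $x$ below $a$ for which the statement
\[
\text{``$I_{\sigma x}$ is defined and $\Triv_{|x|}(I_{\sigma x})$ holds''}
\]
fails. This set is uniformly $\Pi^0_1(Z_a)$.

Let $|\sigma|=0$. Call $j=1+\langle I,\rho\rangle$ \emph{active at $\sigma$} if $\rho$ is the correct certificate for the computation of $I_\sigma$ and the output is $I$. This is a $\Pi^0_3$ condition. If $I_\sigma$ is defined, exactly one $j$ is active at $\sigma$. Otherwise none is.

Finally, call $\cM$ \emph{well-formed} if every $I_\sigma$ is defined and, whenever $|\sigma|=0$ and $j\in\omega$, the interval $I_\sigma$ contains a $[0,j]$-marker with a $[0,j+1]$-marker to its right. The negation of this property is $\Sigma^0_2(\emptyset''')$. So it is expressed by a $\top$-switch, which we denote by $\theta_i$.

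\subsubsection{Construction}

Fix a c.e.\ set $V$. We present $\cT_{m_j}$ as $\cC(V,G_j,\mathrm{true})$ and $\cN$ as $\cC(V,\infty,\mathrm{false})$. For each address $\sigma$ and each $|\sigma|$-switch $\theta$, we define an order $\cP^V_\sigma(\theta)$.

\smallskip
\emph{Level $0$.} Let $\cP^V_\sigma(\theta)=\Row_0(\cC_0,\cC_1,\ldots)$, where
\[
\cC_0=\cC(V,\infty,\theta),\qquad
\cC_j=\cC\bigl(V,G_j,\ \theta\vee\text{``$j$ is not active at $\sigma$''}\bigr)\quad(j\geq1).
\]

\emph{Level $a>0$.} For a pattern $p$ below $a$, consider the statement
\[
\psi_p:\qquad\theta\ \vee\ (p\neq\emptyset\ \wedge\ \dom p\neq F_\sigma).
\]
For standard $a$, it is uniformly $\Sigma^0_2(Z_a)$. So we can compute programs $e(p,w)$, depending also on $\sigma$ and $\theta$, such that
\begin{equation}\label{eq:psi}
\psi_p\iff\exists w\ [\,e(p,w)\text{ does not halt with oracle }Z_a\,].
\end{equation}
For nonstandard $a$, the same syntactic operations still produce programs $e(p,w)$.

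Let $n_p$ be the least number exceeding the second coordinates of all slots in $\dom p$. For an $a$-certificate $\rho$, put $x_{p,\rho}=(|\rho|,\langle n_p,\rho\rangle)$. This is a slot below $a$ and outside $\dom p$. We let $\cP^V_\sigma(\theta)$ be the shuffle of the following rows.
\begin{enumerate}[(R1)]
\item For each pattern $p$ and each slot $x\notin\dom p$, take $\Row_a[p]$ and replace its entry at $x$ with $\cP^V_{\sigma x}(\mathrm{false})$.
\item For each pattern $p$ and each $w$, take $\Row_a[p]$. For every $a$-certificate $\rho$ for $e(p,w)$, replace its entry at $x=x_{p,\rho}$ with $\cP^V_{\sigma x}(\text{``$\rho$ is not correct''})$.
\end{enumerate}

Restoring the index $i$, we put
\[
\cL^V=\sum_{i\in\omega}\bigl(\mathsf m_i+\cP^{i,V}_\emptyset(\theta_i)\bigr).
\]
All the defining equations are computable. By Lemma~\ref{lem:columns} and Remark~\ref{rem:nested}, the order $\cL^V$ is computable and $\Succ_{\cL^V}\leq_TV$.

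\subsubsection{Verification}

In the next four lemmas $i$ is again fixed.

\begin{lemma}\label{lem:read}
Suppose that $\cM$ is genuine, $a$ is standard, and an interval $I$ of $\cM$ is identified by an isomorphism with $\eta+\cK_a(\kappa)+\eta$.
\begin{enumerate}[\rm(a)]
\item Let $a>0$. The $[a,0]$-markers in $I$ are the first markers of the rows of the shuffle. If $u$ is the first marker of a copy of $\Row_a[p]$, then $I(u,x)\cong\eta+\cK_{|x|}(p(x))+\eta$ for every slot $x$ below $a$.
\item $\Triv_a(I)$ holds if and only if $\kappa=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
All markers inside the entries of a row of level $a$ have labels $[b,n]$ with $b<a$. So (a) follows from Remark~\ref{rem:nested}(b).

We prove (b) by induction on $a$. The entry $0$ of $\cK_0(\kappa)$ is $\cT_\infty$ if $\kappa=\tau$, and $\cN$ otherwise. Only the former has a point that starts chains of every length. For $a>0$, part (a) and the induction hypothesis show that $\Triv_a(I)$ holds exactly when the empty pattern belongs to $\cF(\kappa)$. This happens exactly when $\kappa=\tau$.
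\end{proof}

The next lemma makes no assumption on $V$ or on the candidate.

\begin{lemma}\label{lem:standard}
Let $\sigma$ have standard level $a$, and let $V$ be c.e. There is a proper code $q^V_\sigma$ of level $a$ such that, for every $a$-switch $\theta$,
\[
\cP^V_\sigma(\theta)\cong
\begin{cases}
\cK_a(\tau)&\text{if $\theta$ is true,}\\
\cK_a(q^V_\sigma)&\text{if $\theta$ is false.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We define $q^V_\sigma$ by recursion on $a$.

Let $a=0$. If $\theta$ is true, then $\cC_j\cong\cT_{m_j}$ for all $j$. If $\theta$ is false, then $\cC_0\cong\cN$, and $\cC_j\cong\cT_{m_j}$ for all inactive $j\geq1$. For an active $j$, the order $\cC_j$ is $\cT_{m_j}$ or $\cN$, and by Lemma~\ref{lem:columns}(b) the outcome is the same for all false $\theta$. Put $q^V_\sigma=\{0,j\}$ if there is an active $j$ and the outcome is $\cN$. Put $q^V_\sigma=\{0\}$ otherwise.

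Let $a>0$. By the induction hypothesis, the row (R1) for $p$ and $x$ is isomorphic to $\Row_a[p\cup\{(x,q^V_{\sigma x})\}]$. Consider the row (R2) for $p$ and $w$. If $e(p,w)$ does not halt with oracle $Z_a$, all its switches are true, and the row is isomorphic to $\Row_a[p]$. If the program halts, exactly one switch is false by (C2) and (C3), and the row is isomorphic to one of the rows (R1). By \eqref{eq:psi}, $\cP^V_\sigma(\theta)$ is therefore isomorphic to the shuffle of the rows $\Row_a[p]$ for $p$ in
\begin{equation}\label{eq:family}
\{p:\psi_p\text{ holds}\}\ \cup\ \{p:p(x)=q^V_{\sigma x}\text{ for some }x\in\dom p\}.
\end{equation}
If $\theta$ is true, this set is $\cF(\tau)$. If $\theta$ is false, it is $\cF(q^V_\sigma)$, where
\begin{equation}\label{eq:code}
q^V_\sigma=
\begin{cases}
\{(x,q^V_{\sigma x}):x\in F_\sigma\}&\text{if $F_\sigma$ is finite,}\\
\emptyset&\text{otherwise.}
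\end{cases}
\end{equation}
Indeed, \eqref{eq:family} then omits the empty pattern and contains every nonempty pattern with domain different from $F_\sigma$. It contains a pattern $p$ with domain $F_\sigma$ exactly when $p(x)=q^V_{\sigma x}$ for some $x\in F_\sigma$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Suppose that $H$ is well-ordered and $\cM$ is well-formed. For every address $\sigma$, the code $q^V_\sigma$ has the same value $q_\sigma$ for all c.e.\ sets $V\not\leq_TW$. If there is such a $V$ and $\cM$ is genuine, then
\[
I_\sigma\not\cong\eta+\cK_{|\sigma|}(q_\sigma)+\eta.
\]
\end{lemma}

\begin{proof}
We argue by induction on $a=|\sigma|$.

Let $a=0$, and let $j$ be active at $\sigma$. The function $G_j$ was obtained from the interval $I_\sigma$, which contains the two markers required in Lemma~\ref{lem:watch}. If $m_j<\infty$, then $q^V_\sigma=\{0\}$ by Lemma~\ref{lem:columns}(a). If $m_j=\infty$, then $G_j$ has a $W$-computable modulus. This modulus does not compute $V$, so $q^V_\sigma=\{0,j\}$ by Lemma~\ref{lem:columns}(c). In either case the code does not depend on $V$.

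Suppose that $\cM$ is genuine and $I_\sigma\cong\eta+\cK_0(q_\sigma)+\eta$. Then $I_\sigma$ has a unique $[0,j]$-marker and a unique $[0,j+1]$-marker. The interval between them has type $\eta+\cT_{m_j}+\eta$ if $m_j<\infty$, and type $\eta+\cN+\eta$ if $m_j=\infty$. This contradicts Lemma~\ref{lem:watch}(b).

Let $a>0$. The set $F_\sigma$ does not depend on $V$, so the first claim follows from \eqref{eq:code} and the induction hypothesis. Suppose that $\cM$ is genuine and $I_\sigma\cong\eta+\cK_a(q_\sigma)+\eta$. By Lemma~\ref{lem:read}(a), there is $p\in\cF(q_\sigma)$ such that
\[
I_{\sigma x}\cong\eta+\cK_{|x|}(p(x))+\eta\quad\text{for every slot $x$ below $a$}.
\]
By Lemma~\ref{lem:read}(b), $F_\sigma=\dom p$. Then \eqref{eq:code} gives $\dom q_\sigma=\dom p$. Since $p\in\cF(q_\sigma)$, there is $x\in\dom p$ with $p(x)=q_\sigma(x)=q_{\sigma x}$. This contradicts the induction hypothesis for $\sigma x$.
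\end{proof}

\begin{lemma}\label{lem:nonstandard}
If $\sigma$ has nonstandard level $a$, then $\cP^V_\sigma(\theta)\cong\cK_a(\tau)$ for all $V$ and $\theta$.
\end{lemma}

\begin{proof}
Fix $V$. Say that an order has \emph{kind $b$} if it is one of the orders $\cK_b(\kappa)$, or one of the orders $\cP^V_{\sigma'}(\theta')$ with $|\sigma'|=b$. We show that, for nonstandard $b$, any two orders of kind $b$ are isomorphic.

Such an order is a shuffle of rows, and the entry of a row at a slot $x$ has kind $|x|$. To each row we assign a \emph{colour}. This is a pattern $p^\circ$ whose domain consists of standard slots, such that the entry at every standard slot $x$ is isomorphic to $\cK_{|x|}(p^\circ(x))$. For $\Row_b[p]$, take the restriction of $p$ to the standard slots. For a row (R1) or (R2) of $\cP^V_{\sigma'}(\theta')$ built from $p$, add to this restriction the pair $(x,q^V_{\sigma'x})$ whenever a standard slot $x$ has received an entry with a false switch. There is at most one such slot: this is immediate for (R1) and follows from (C2) for (R2). So $p^\circ$ is finite, and Lemma~\ref{lem:standard} shows that it has the required property.

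Every pattern $p$ below $b$ whose domain consists of standard slots occurs as a colour, in every order of kind $b$.
\begin{itemize}
\item In $\cK_b(\tau)$, use $\Row_b[p]$.
\item In $\cK_b(q)$ with $q$ proper, choose a nonstandard slot $x\notin\dom q$ below $b$. Extend $p$ by any proper code at $x$. The extension belongs to $\cF(q)$.
\item In $\cP^V_{\sigma'}(\theta')$, use the row (R1) for $p$ and a nonstandard slot $x$.
\end{itemize}
Each colour thus occurs densely. By the back-and-forth method, the rows of any two orders of kind $b$ can be matched by an order-preserving bijection that respects colours.

In each pair of matched rows, map each copy of $\mathsf m_{[b,n]}$ onto its counterpart, and choose isomorphisms between the entries at standard slots. The two entries at a nonstandard slot have the same nonstandard kind, so we repeat the procedure for them. Every point of a nested sum lies at finite depth. Hence every point on either side is matched after finitely many repetitions. The union of the partial maps is a bijection that preserves the lexicographic order.
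\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be c.e.\ with $\deg(V)\in\cS$, and consider the order $\cP^{i,V}_\emptyset(\theta_i)$. If $\deg(W^i)\in\cS$, then $\top$ is nonstandard, and this order is isomorphic to $\cK_\top(\tau)$ by Lemma~\ref{lem:nonstandard}. If $\deg(W^i)\notin\cS$, then $H_i$ is well-ordered, and $V\not\leq_TW^i$ because $\cS$ is closed upward. By Lemmas~\ref{lem:standard} and~\ref{lem:diagonal}, the order is then isomorphic to $\cK_\top(q_\emptyset)$ if $\cM^i$ is well-formed, and to $\cK_\top(\tau)$ if it is not.

In no case does the order type depend on $V$. So the orders $\cL^V$ with $\deg(V)\in\cS$ are all isomorphic. Let $\cL$ be one of them.

(i)$\Rightarrow$(ii). Choose a c.e.\ set $V\in\mathbf d$. Then $\cL^V$ is a computable copy of $\cL$ whose successor relation has c.e.\ degree at most $\mathbf d$. This relation is infinite, so Theorem~\ref{thm:DLW} gives a copy in which it has degree exactly $\mathbf d$.

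(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Choose $i$ with $\deg(W^i)=\mathbf d$ and $\cM^i\cong(\cL,\Succ_\cL)$. Then $\cM^i$ is genuine. Suppose that $\mathbf d\notin\cS$, so that $H_i$ is well-ordered. The order $\cL$ has a unique $i$-marker and a unique $(i+1)$-marker. Hence $I_\emptyset$ is defined and has type $\eta+\cK_\top(\kappa)+\eta$ for some code $\kappa$. By Lemma~\ref{lem:read}(a) and induction on the length of $\sigma$, every $I_\sigma$ is defined and has type $\eta+\cK_{|\sigma|}(\kappa_\sigma)+\eta$ for some code $\kappa_\sigma$. Thus $\cM^i$ is well-formed. By the first paragraph,
\[
I_\emptyset\cong\eta+\cK_\top(q_\emptyset)+\eta,
\]
which contradicts Lemma~\ref{lem:diagonal}.
\end{proof}

\subsection{The classification}

\begin{corollary}\label{cor:succ}
A set of Turing degrees is the successor spectrum of a computable linear order if and only if it is $\{\mathbf 0\}$ or a $\Sigma^1_1$ final segment.
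\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. The order $\eta$ has spectrum $\{\mathbf 0\}$, and Theorem~\ref{thm:main} gives the other cases.
\end{proof}

\begin{corollary}\label{cor:structures}
Let $\cS$ be a nonempty set of c.e.\ degrees. There is a countable structure in a computable language such that $\cS$ is the set of c.e.\ degrees computing a copy of it if and only if $\cS$ is a $\Sigma^1_1$ final segment.
\end{corollary}

\begin{proof}
Suppose that there is such a structure. Clearly $\cS$ is closed upward. Since $\cS\neq\emptyset$, the structure has a $\emptyset'$-computable copy $\cA$. The statement that $W_e$ computes a structure isomorphic to $\cA$ is $\Sigma^1_1$. For the converse, take $(\cL,\Succ_\cL)$ from Theorem~\ref{thm:main}.
\end{proof}

Every nonempty upward closed set of c.e.\ degrees with an arithmetical index set is therefore a successor spectrum. Examples are finite unions of cones, the c.e.\ degrees not below a given incomplete c.e.\ degree, and the promptly simple degrees. The classification also gives closure properties and shows that the bound $\Sigma^1_1$ is exact.

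\begin{corollary}\label{cor:complete}
The successor spectra other than $\{\mathbf 0\}$ are closed under finite unions and intersections. Some successor spectrum has a $\Sigma^1_1$-complete index set.
\end{corollary}

\begin{proof}
Every $\Sigma^1_1$ final segment contains $\mathbf 0'$, so these sets are closed under both operations. For the second claim, take a uniformly c.e.\ sequence $(A_n)$ of pairwise Turing incomparable sets (see \cite[Chapter~VII]{Soa}) and a $\Sigma^1_1$-complete set $C$. Let $\cS$ consist of the c.e.\ degrees that compute $A_n$ for some $n\in C$. This is a $\Sigma^1_1$ final segment, and $n\in C$ if and only if $\deg(A_n)\in\cS$.
\end{proof}

\section{Conclusions and open questions}

We have classified the degree spectra of the successor relation on computable linear orders (Corollary~\ref{cor:succ}). When the relation is infinite, the upward closure found by Downey, Lempp and Wu and the evident $\Sigma^1_1$ bound are the only constraints. The same sets of degrees describe the c.e.\ degrees that compute copies of arbitrary structures (Corollary~\ref{cor:structures}). In this sense, linear orders with their successor relation are as rich on the c.e.\ degrees as any class of structures.

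Our orders contain dense intervals and infinite blocks, and the proof uses both. Which successor spectra occur for scattered orders, or for orders whose blocks are all finite? The corresponding problem for the atom relation on Boolean algebras must have a different answer. By a theorem of Montalb\'an \cite{Mon}, if that relation is infinite and its spectrum contains $\mathbf a$, then it contains every c.e.\ degree $\mathbf d$ with $\mathbf a'''\leq\mathbf d'''$. Finally, Corollary~\ref{cor:structures} uses the successor relation as part of the language. Is every $\Sigma^1_1$ final segment the set of c.e.\ degrees that compute a copy of some pure linear order?

\end{document}
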